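\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\su}{\mathfrak{su}(1,1)}
\newcommand{\usu}{\mathcal{U}(\mathfrak{su}(1,1))}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[The discrete realization of the Racah algebra]{The discrete realization of the higher rank Racah algebra from two contiguous relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Racah algebra, Racah operators, contiguous relations, difference operators}
\subjclass[2020]{33C80, 33C50, 33C05, 47B39, 81R10}

\begin{abstract}
De Bie and van de Vijver showed that the difference operators of Geronimo and Iliev, together with their index shifts, give a realization of the higher rank Racah algebra $R(n)$. Their argument passes through connection coefficients and the spectral theory of the multivariate Racah polynomials. We give a short and self-contained proof that uses neither. Two contiguous relations of Gauss show that, on a single product of hypergeometric series, every generator of $R(n)$ acts in the same way as the corresponding difference operator. All relations of $R(n)$ then carry over at once.
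\end{abstract}

\maketitle

\section{Introduction}

The Racah polynomials satisfy both a recurrence relation and a difference equation. The two operators involved generate the Racah algebra \cite{GZ}, which also describes the intermediate Casimirs in a threefold tensor product of $\su$. Taking $n$ factors instead of three leads to the algebra $R(n)$ of rank $n-2$ \cite{DGVV}. On the side of special functions, Tratnik \cite{Tratnik} introduced Racah polynomials in several variables, and Geronimo and Iliev \cite{GI} found commuting difference operators $\mathcal{L}_j$ having these as eigenfunctions.

The link between the two generalizations was established in stages. The rank two case was treated by Kalnins, Miller and Post \cite{KMP} and by Post \cite{Post}. In arbitrary rank, Iliev \cite{Iliev} expressed a generating set in terms of the $\mathcal{L}_j$, the remaining Casimirs being recovered from a nonlinear relation. De Bie and van de Vijver \cite[Theorem 3.1]{DV} then gave an explicit difference operator for the Casimir of every interval of tensor factors; see also the survey \cite{DIVV}. Their theorem is the subject of this paper.

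Both \cite{Iliev} and \cite{DV} recognize the operators $\mathcal{L}_j$ indirectly, by their eigenfunctions. One first shows that certain connection coefficients are Tratnik's polynomials, then keeps track of their normalization, and finally invokes the spectral theorem \cite[Theorem 3.9]{GI}. In \cite{DV} the first step rests on bases of Dunkl-harmonics, their irreducibility and the representation theory of $R(3)$.

We compute the operators directly. The coefficients of $\mathcal{L}_j$ are products of entries of $3\times 3$ matrices, and each of these matrices turns out to be a table of contiguous relations for ${}_2F_1$. Take a lowest weight vector that is a product of ${}_2F_1$ series and apply to it the raising operator of the first few tensor factors. The contiguous relations move this operator through the product one series at a time, producing one matrix entry per step. A short $\su$ computation extracts the action of the Casimir from the result. The proof needs no Racah polynomials, inner products or changes of basis, and no result of \cite{DV} or \cite{GI}.

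The tools are classical. We work in the Barut--Girardello model, which was applied to $R(n)$ in \cite{DIV}. For integer labels our lowest weight vector is a homogenized Jacobi polynomial on the simplex, as in \cite{Iliev, LP}. Recurrence relations for those polynomials, of the same kind as our formula \eqref{chain}, were obtained in \cite[Section 5]{GI} as limits of the Racah case. The closest earlier form of Proposition \ref{intertwine}, apart from \cite{DV}, is \cite[Proposition 5.1]{Iliev}, which covers nested families of Casimirs and is proved with connection coefficients. In rank two, contiguity relations of Racah polynomials are used in \cite{CFR}, and multiplication operators on the triangle are combined with the Racah algebra in \cite{CTVZ, CPV}. Our $\su$ computation is a version of the projection theorem for vector operators in angular momentum theory \cite{Edmonds}. Transferring relations through a common kernel is a standard device in bispectral problems \cite{Wilson}. What we add is the combination of these tools into a direct proof in every rank.

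Section \ref{Prelim} fixes the definitions and Section \ref{Main} states the theorem. In Section \ref{Model} we construct the lowest weight vector and derive its contiguous relations. The proof is completed in Section \ref{Discrete}.

\section{Preliminaries}\label{Prelim}

\subsection{The Racah algebra}
Let $J_\pm$, $A_0$ be the generators of $\su$, with
\[
[J_-,J_+]=2A_0,\qquad [A_0,J_\pm]=\pm J_\pm .
\]
Fix $n\geq 3$ and write $[p\ldots q]=\{p,\ldots,q\}$ and $[q]=[1\ldots q]$. For $S\subset[n]$, let $J_\pm^S, A_0^S\in\usu^{\otimes n}$ be the sums of the copies of $J_\pm, A_0$ in the factors labelled by $S$. They satisfy the same relations, and their Casimir is
\begin{equation}\label{Casimir}
C_S=(A_0^S)^2-A_0^S-J_+^SJ_-^S .
\end{equation}

\begin{definition}
The Racah algebra $R(n)$ is the subalgebra of $\usu^{\otimes n}$ generated by all $C_S$ with $S\subset[n]$.
\end{definition}

We need three elementary facts.

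\begin{lemma}\label{basic}
\begin{enumerate}
\item If $S\subset T$, then $C_S$ commutes with $J_+^T$.
\item The elements $C_{[p\ldots q]}$ with $1\leq p\leq q\leq n$ generate $R(n)$.
\item There is an anti-automorphism $*$ of $\usu^{\otimes n}$ that fixes every $C_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $J_+^T=J_+^S+J_+^{T\setminus S}$. For (2), expand \eqref{Casimir} as
$C_S=\sum_{p\in S}C_{\{p\}}+\sum_{p<q\text{ in }S}\Omega_{pq}$, where the cross term $\Omega_{pq}$ does not depend on $S$. Then
\[
\Omega_{pq}=C_{[p\ldots q]}-C_{[p+1\ldots q]}-C_{[p\ldots q-1]}+C_{[p+1\ldots q-1]},
\]
with $C_\emptyset=0$. For (3), take $J_\pm^*=J_\mp$ and $A_0^*=A_0$ in each factor.
\end{proof}

\subsection{The operators $\mathcal{L}_j$}
Consider variables $x_0,x_1,\ldots$ and parameters $\beta_0,\beta_1,\ldots$. Let $E_{x_k}$ be the shift $x_k\mapsto x_k+1$, let $E_\nu=\prod_kE_{x_k}^{\nu_k}$, and let $I_k$ be the involution $x_k\mapsto -x_k-\beta_k$. Put
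\[
\kappa(x,\beta)=\Big(x+\frac{\beta+1}{2}\Big)\Big(x+\frac{\beta-1}{2}\Big),\qquad
\delta_k=2x_k+\beta_k,\qquad h_k=\frac{\delta_k+1}{2},
\]
so that $\kappa(x_k,\beta_k)=h_k(h_k-1)$. We also use the abbreviations
\[
a_k=x_k-x_{k+1},\qquad b_k=x_k+x_{k+1}+\beta_{k+1},\qquad c_k=\beta_{k+1}-\beta_k,
\]
and $\bar a_k=c_k-a_k$, $\bar b_k=c_k-b_k$. Note that $b_k-a_k=\delta_{k+1}$.

Following \cite{GI}, set $B_k^{1,1}=b_k(b_k+1)$, $B_k^{1,0}=-a_kb_k$, $B_k^{0,1}=\bar a_kb_k$ and
\[
B_k^{0,0}=x_k(x_k+\beta_k)+x_{k+1}(x_{k+1}+\beta_{k+1})+\tfrac12(\beta_k+1)(\beta_{k+1}-1).
\]
The first upper index is changed from $1$ to $-1$ by applying $I_k$, and the second by applying $I_{k+1}$. Now $I_k$ exchanges $a_k\leftrightarrow\bar b_k$ and $b_k\leftrightarrow\bar a_k$, while $I_{k+1}$ exchanges $a_k\leftrightarrow b_k$ and $\bar a_k\leftrightarrow\bar b_k$. Dropping the index $k$, the full table is therefore
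\begin{equation}\label{table}
\begin{array}{c|ccc}
B^{s,t} & t=1 & t=0 & t=-1\\ \hline
s=1 & b(b+1) & -ab & a(a+1)\\
s=0 & \bar a b & B^{0,0} & a\bar b\\
s=-1 & \bar a(\bar a+1) & -\bar a\bar b & \bar b(\bar b+1)
\end{array}
\end{equation}
Finally, introduce the weights
\begin{equation}\label{weights}
w_k^{\pm1}=\frac{1}{\delta_k(\delta_k\pm1)},\qquad
w_k^0=w_k^1+w_k^{-1}=\frac{2}{\delta_k^2-1}=\frac{1}{2h_k(h_k-1)} .
\end{equation}
In the notation of \cite{GI, DV} these are $1/b_k^{\pm1}$ and $2/b_k^0$.

\begin{definition}
For $0\leq i<m$ and $\nu=(\nu_{i+1},\ldots,\nu_{m-1})\in\{-1,0,1\}^{m-i-1}$, put $\nu_i=\nu_m=0$ and
\[
G^{i,m}_\nu=\prod_{k=i}^{m-1}B_k^{\nu_k,\nu_{k+1}}\prod_{k=i+1}^{m-1}w_k^{\nu_k}.
\]
The Racah operators are $\mathcal{L}_j=\sum_\nu G_\nu^{0,j+1}(E_\nu-1)$. In particular $\mathcal{L}_0=0$.
\end{definition}

Let $\sigma$ raise the index of every $x_k$, $\beta_k$ and $E_{x_k}$ by one. Then
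\begin{equation}\label{sigmaL}
\sigma^i(\mathcal{L}_{m-i-1})=\sum_\nu G_\nu^{i,m}(E_\nu-1).
\end{equation}

\section{The main Theorem}\label{Main}

Let $\K=\mathbb{C}(\beta_0,\ldots,\beta_{n-1},x_1,\ldots,x_{n-1})$. Denote by $\mathcal{D}$ the algebra of difference operators in $x_1,\ldots,x_{n-2}$ with coefficients in $\K$. We put a hat on the difference operators to distinguish them from the elements of $R(n)$.

\begin{theorem}[{\cite[Theorem 3.1]{DV}}]\label{MainTheorem}
Define
\begin{align*}
\hat C_{[m]}&=\kappa(x_{m-1},\beta_{m-1}), && 1\leq m\leq n,\\
\hat C_{[2\ldots m+1]}&=-\mathcal{L}_{m-1}+\kappa(0,\beta_m-\beta_0-1), && 1\leq m\leq n-1,\\
\hat C_{[p\ldots q]}&=\sigma^{p-2}(\hat C_{[2\ldots q-p+2]}), && 2<p\leq q\leq n,
\end{align*}
and afterwards put $x_0=0$ and $x_{n-1}=N$. Then $C_{[p\ldots q]}\mapsto\hat C_{[p\ldots q]}$ extends to an algebra morphism $R(n)\to\mathcal{D}$. The statement remains true when $\beta_0,\ldots,\beta_{n-1}$ and $N$ are given arbitrary complex values.
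\end{theorem}

The operators can also be restricted to the finite grid on which the multivariate Racah polynomials are orthogonal.

\begin{corollary}\label{grid}
Let $N$ be a nonnegative integer and $\beta_1,\ldots,\beta_{n-2}>0$. The operators $\hat C_{[p\ldots q]}$ define a representation of $R(n)$ on the functions on
\[
V=\{x\in\mathbb{Z}^{n-2}\mid 0\leq x_1\leq\cdots\leq x_{n-2}\leq N\}.
\]
\end{corollary}

This range includes all parameters of the Dunkl model in \cite{DV}. Both statements are proved in Section \ref{Discrete}.

\begin{example}
For $n=3$ the only non-scalar interval generators are $\hat C_{12}=\kappa(x_1,\beta_1)$ and
\[
\hat C_{23}=\kappa(0,\beta_2-\beta_0-1)-G\,(E_{x_1}-1)-I_1(G)\,(E_{x_1}^{-1}-1),
\]
where
\[
G=B_0^{0,1}w_1^1B_1^{1,0}=\frac{(x_1+\beta_1-\beta_0)(x_1+\beta_1)(N-x_1)(N+x_1+\beta_2)}{(2x_1+\beta_1)(2x_1+\beta_1+1)} .
\]
Thus $\hat C_{23}$ is the difference operator of the univariate Racah polynomials. For $n=4$ there are two more operators containing shifts: $\hat C_{34}$ has three terms and shifts $x_2$, and $\hat C_{234}$ has nine terms and shifts $x_1$ and $x_2$.
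\end{example}

\section{Hypergeometric series as lowest weight vectors}\label{Model}

From now on $x_0=0$, while $x_1,\ldots,x_{n-1}$ and the $\beta_k$ are indeterminates.

\subsection{The Barut--Girardello model}
We work in the ring of formal power series
\[
M=\K[[y_0-1,y_1,\ldots,y_{n-1}]].
\]
For $0\leq k\leq n-1$, let the tensor factor with number $k+1$ act on $M$ by
\[
J_+=y_k,\qquad J_-=y_k\partial_{y_k}^2+(\beta_k-\beta_{k-1})\partial_{y_k},\qquad
A_0=y_k\partial_{y_k}+\tfrac12(\beta_k-\beta_{k-1}),
\]
where $\beta_{-1}=-1$. These operators satisfy the relations of $\su$, so we obtain a $\K$-linear action of $\usu^{\otimes n}$. The shifts $E_{x_1},\ldots,E_{x_{n-1}}$ act on the coefficients of a series. They commute with $\usu^{\otimes n}$, because no $x_k$ occurs in the operators above. In particular the actions of $\mathcal{D}$ and $R(n)$ on $M$ commute.

The element $J_+^{[m+1]}$ acts as multiplication by $Y_m=y_0+\cdots+y_m$. This series has constant term $1$, so the binomial series defines $Y_m^e$ for every $e\in\K$. The Leibniz rule gives, for $\phi\in M$,
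\begin{equation}\label{Leibniz}
J_-^{[m+1]}(Y_m^e\phi)=Y_m^e\,J_-^{[m+1]}\phi+e\,Y_m^{e-1}\big(2A_0^{[m+1]}+e-1\big)\phi .
\end{equation}

Let ${}_2F_1(a,b;c;z)=\sum_{r\geq0}\frac{(a)_r(b)_r}{r!\,(c)_r}z^r$ and define
\[
p_k=Y_{k+1}^{-a_k}\;{}_2F_1\Big(a_k,b_k;c_k;\frac{y_{k+1}}{Y_{k+1}}\Big),\qquad
\psi_m=p_0p_1\cdots p_{m-1}.
\]
Here $0\leq k\leq n-2$, $0\leq m\leq n-1$ and $\psi_0=1$. All these series have constant term $1$. Among the $x$-variables, $p_k$ involves only $x_k$ and $x_{k+1}$.

\begin{lemma}\label{lowest}
Let $0\leq m\leq l\leq n-1$.
\begin{enumerate}
\item $A_0^{[m+1]}\psi_m=h_m\psi_m$ and $J_-^{[m+1]}\psi_m=0$.
\item $C_S\psi_l=(C_S\psi_m)\,p_m\cdots p_{l-1}$ for $S\subset[m+1]$.
\item $C_{[m+1]}\psi_l=\kappa(x_m,\beta_m)\psi_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The series $\psi_m$ is homogeneous in $y_0,\ldots,y_m$ of degree $-\sum_{k<m}a_k=x_m$, which gives the first equation. The second is clear for $m=0$, and we proceed by induction. Write $a,b,c$ for $a_m,b_m,c_m$, and $Y,y$ for $Y_{m+1},y_{m+1}$. Then
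\[
\psi_{m+1}=\sum_{r\geq0}f_r\,Y^{-a-r}y^r\psi_m,\qquad f_r=\frac{(a)_r(b)_r}{r!\,(c)_r}.
\]
Apply \eqref{Leibniz} to each term. Since $2h_m+c-a-1=b$, we get
\[
J_-^{[m+2]}\big(Y^{-a-r}y^r\psi_m\big)=\Big(r(c+r-1)Y^{-a-r}y^{r-1}-(a+r)(b+r)Y^{-a-r-1}y^r\Big)\psi_m .
\]
The sum over $r$ telescopes to zero, because $(r+1)(c+r)f_{r+1}=(a+r)(b+r)f_r$.

(2) The product $p_m\cdots p_{l-1}$ is a power series in $Y_m-1,y_{m+1},\ldots,y_l$. By Lemma \ref{basic}(1), $C_S$ commutes with multiplication by each of these.

(3) This follows from (1), (2) and \eqref{Casimir}.
\end{proof}

\subsection{Contiguous relations}
Let $p_k^{s,t}$ be the series $p_k$ with $(a_k,b_k)$ replaced by $(a_k+s-t,\,b_k+s+t)$. This is the effect of shifting $x_k$ by $s$ and $x_{k+1}$ by $t$. The next lemma explains the table \eqref{table}.

\begin{lemma}\label{contiguous}
For $s\in\{-1,0,1\}$,
\[
Y_k^{1-s}\,p_k=\sum_{t=-1}^{1}B_k^{s,t}\,w_{k+1}^t\;Y_{k+1}^{1-t}\,p_k^{s,t}.
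\]
\end{lemma}

\begin{proof}
Drop the index of $a_k,b_k,c_k,B_k$, and write $\delta=b-a$ and $w^t=w^t_{k+1}$. Put $z=y_{k+1}/Y_{k+1}$, $F(a,b)={}_2F_1(a,b;c;z)$ and $F^{s,t}=F(a+s-t,b+s+t)$. As $Y_k=(1-z)Y_{k+1}$, division by $Y_{k+1}^{1-s-a}$ turns the claim into
\begin{equation}\label{claim}
(1-z)^{1-s}F(a,b)=\sum_tB^{s,t}w^tF^{s,t}.
\end{equation}
We use two relations of Gauss:
\begin{align}
\delta\,F(a,b)&=b\,F(a,b+1)-a\,F(a+1,b),\label{G1}\\
\delta\,(1-z)F(a,b)&=\bar a\,F(a-1,b)-\bar b\,F(a,b-1).\label{G2}
\end{align}
Both follow by comparing coefficients of $z^r$. The first amounts to $\delta=(b+r)-(a+r)$. In the second the constant terms agree, and for $r\geq1$ both sides give
\[
\delta\,\big((a-1)(b-1)+r(a+b-c-1)\big)\frac{(a)_{r-1}(b)_{r-1}}{r!\,(c)_r}.
\]
Now apply \eqref{G1} twice, or \eqref{G1} followed by \eqref{G2}, or \eqref{G2} twice. After the first step $\delta$ has become $\delta+1$ in the first term and $\delta-1$ in the second. The three results are
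\begin{align*}
F(a,b)&=w^1b\big((b+1)F^{1,1}-aF^{1,0}\big)-w^{-1}a\big(bF^{1,0}-(a+1)F^{1,-1}\big),\\
(1-z)F(a,b)&=w^1b\big(\bar aF^{0,1}+(1-\bar b)F^{0,0}\big)+w^{-1}a\big((1-\bar a)F^{0,0}+\bar bF^{0,-1}\big),\\
(1-z)^2F(a,b)&=w^1\bar a\big((\bar a+1)F^{-1,1}-\bar bF^{-1,0}\big)\\
&\qquad-w^{-1}\bar b\big(\bar aF^{-1,0}-(\bar b+1)F^{-1,-1}\big).
\end{align*}
Since $w^1+w^{-1}=w^0$, eight of the nine coefficients in \eqref{claim} can be read off from \eqref{table}. For the coefficient of $F^{0,0}$, the definitions give
\[
b(1-\bar b)=B^{0,0}+h_k(\delta+1),\qquad a(1-\bar a)=B^{0,0}-h_k(\delta-1),
\]
the second identity being the image of the first under $I_{k+1}$. As $w^{\pm1}(\delta\pm1)=1/\delta$, the terms with $h_k$ cancel and $w^0B^{0,0}$ remains.
\end{proof}

\section{A discrete realization}\label{Discrete}

\subsection{The operator $C_{[i+2\ldots m+1]}$}
Put $\Psi=\psi_{n-1}$. On this one series the Casimirs agree with the difference operators.

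\begin{proposition}\label{intertwine}
For all $1\leq p\leq q\leq n$ we have $C_{[p\ldots q]}\Psi=\hat C_{[p\ldots q]}\Psi$.
\end{proposition}

\begin{proof}
For $p=1$ this is Lemma \ref{lowest}(3). Otherwise the interval is $S=[i+2\ldots m+1]$ with $0\leq i<m\leq n-1$. We first compute $C_S\psi_m$. Write $J_\pm,A_0$ for the generators attached to $[m+1]$ and $J'_\pm,A'_0$ for those attached to $[i+1]$. Put $h=h_m$ and $Y=Y_m$.

\emph{Step 1: the action of $J'_+=Y_i$.} Apply Lemma \ref{contiguous} to the factors $p_i,p_{i+1},\ldots,p_{m-1}$ of $\psi_m$ in turn, starting with $s=\nu_i=0$. Each application leaves a power $Y_{k+1}^{1-\nu_{k+1}}$, which is absorbed by the next one. This yields
\begin{equation}\label{chain}
J'_+\psi_m=\sum_{\nu_{i+1},\ldots,\nu_m}\Big(\prod_{k=i}^{m-1}B_k^{\nu_k,\nu_{k+1}}w_{k+1}^{\nu_{k+1}}\Big)Y^{1-\nu_m}E_\nu\psi_m
=\phi_1+Y\phi_0+Y^2\phi_{-1},
\end{equation}
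where $Y^{1-t}\phi_t$ collects the terms with $\nu_m=t$. In particular
\begin{equation}\label{phi0}
\phi_0=w_m^0\sum_\nu G_\nu^{i,m}E_\nu\psi_m .
\end{equation}
Shifts commute with $J_-$ and $A_0$, so Lemma \ref{lowest}(1) gives $J_-\phi_t=0$ and $A_0\phi_t=(h+t)\phi_t$.

\emph{Step 2: the Casimir selects $\phi_0$.} The generators attached to $S$ are $J_\pm-J'_\pm$ and $A_0-A'_0$. Expanding \eqref{Casimir}, we find
\[
Q:=C_{[i+1]}+C_{[m+1]}-C_S=2A'_0(A_0-1)-J_+J'_--J'_+J_- .
\]
Since $J_-\psi_m=0$, $[J_-,J'_+]=2A'_0$ and $[J_-,A'_0]=J'_-$, we have $J_-J'_+\psi_m=2A'_0\psi_m$ and $J_-^2J'_+\psi_m=2J'_-\psi_m$. Hence
\[
Q\psi_m=\Pi\,J'_+\psi_m,\qquad\text{where}\quad \Pi=(h-1)J_--\tfrac12YJ_-^2 .
\]
By \eqref{Leibniz},
\[
J_-Y\phi_0=2h\phi_0,\qquad J_-Y^2\phi_{-1}=2(2h-1)Y\phi_{-1},\qquad J_-Y\phi_{-1}=2(h-1)\phi_{-1}.
\]
So $\Pi$ annihilates $\phi_1$ and $Y^2\phi_{-1}$, and $\Pi\,Y\phi_0=2h(h-1)\phi_0=\phi_0/w_m^0$. With \eqref{chain}, \eqref{phi0} and Lemma \ref{lowest}(3) this gives
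\begin{equation}\label{almost}
C_S\psi_m=\big(\kappa(x_i,\beta_i)+\kappa(x_m,\beta_m)\big)\psi_m-\sum_\nu G_\nu^{i,m}E_\nu\psi_m .
\end{equation}

\emph{Step 3: the constant term.} Evaluate \eqref{almost} at $y=(1,0,\ldots,0)$, where every $E_\nu\psi_m$ equals $1$. At this point $J_+^S=y_{i+1}+\cdots+y_m$ vanishes and $A_0^S$ reduces to the scalar $\gamma=(\beta_m-\beta_i)/2$. The left-hand side thus becomes $\gamma(\gamma-1)=\kappa(0,\beta_m-\beta_i-1)$, and
\[
\kappa(x_i,\beta_i)+\kappa(x_m,\beta_m)=\kappa(0,\beta_m-\beta_i-1)+\sum_\nu G_\nu^{i,m}.
\]
Substituting this in \eqref{almost} and using \eqref{sigmaL}, we obtain $C_S\psi_m=\hat C_S\psi_m$.

Finally, multiply both sides by $p_m\cdots p_{n-2}$. The left-hand side becomes $C_S\Psi$ by Lemma \ref{lowest}(2). The right-hand side becomes $\hat C_S\Psi$, because $\hat C_S$ shifts only $x_{i+1},\ldots,x_{m-1}$ and these variables do not occur in the extra factors.
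\end{proof}

\subsection{Proof of the main Theorem}
Let $S_1,\ldots,S_r$ be intervals. The actions of $\mathcal{D}$ and $R(n)$ commute, so repeated use of Proposition \ref{intertwine} gives
\[
\hat C_{S_1}\cdots\hat C_{S_r}\Psi=C_{S_r}\cdots C_{S_1}\Psi=(C_{S_1}\cdots C_{S_r})^*\Psi ,
\]
with $*$ as in Lemma \ref{basic}(3). Suppose that a noncommutative polynomial $P$ in the interval Casimirs satisfies $P(C)=0$ in $R(n)$. Then $P(\hat C)\Psi=P(C)^*\Psi=0$.

The series $E_\nu\Psi$ with $\nu\in\mathbb{Z}^{n-2}$ are nonzero. By Lemma \ref{lowest}(3) they are joint eigenvectors of the operators $C_{[m+1]}$, $1\leq m\leq n-2$, with eigenvalues $\kappa(x_m+\nu_m,\beta_m)\in\K$. These eigenvalues determine $\nu$, so the $E_\nu\Psi$ are linearly independent over $\K$. It follows that $P(\hat C)=0$ in $\mathcal{D}$. By Lemma \ref{basic}(2), the assignment $C_{[p\ldots q]}\mapsto\hat C_{[p\ldots q]}$ therefore extends to a morphism on all of $R(n)$.

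The coefficients in the image of this morphism have denominators that are products of factors $2x_k+\beta_k+r$, with $1\leq k\leq n-2$ and $r\in\mathbb{Z}$. Such a factor remains a nonzero polynomial when the $\beta_k$ and $N$ are given complex values. The morphism can thus be specialized, and Theorem \ref{MainTheorem} is proved. \qed

\subsection{Proof of Corollary \ref{grid}}
Fix $N$ and keep the $\beta_k$ indeterminate at first. No denominator then vanishes on $\mathbb{Z}^{n-2}$, so $R(n)$ acts on functions $\mathbb{Z}^{n-2}\to\mathbb{C}(\beta_0,\ldots,\beta_{n-1})$.

If $x\in V$ and $x+\nu\notin V$, then $0\leq x_{k+1}-x_k<\nu_k-\nu_{k+1}$ for some $k$. The table \eqref{table} shows that $B_k^{\nu_k,\nu_{k+1}}=0$, and hence $G_\nu^{i,m}(x)=0$. The values of $\hat C_Sf$ on $V$ thus depend only on those of $f$ on $V$. We obtain a representation by matrices whose entries are rational in the $\beta_k$.

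It remains to see that these entries are regular when $\beta_1,\ldots,\beta_{n-2}>0$. Let $x$ and $x+\nu$ lie in $V$. The denominator of $w_k^{\nu_k}$ can vanish only through the factor $\delta_k-1$, and only when $x_k=0$ and $\nu_k\leq0$. This forces $\nu_k=x_{k-1}=\nu_{k-1}=0$. Then $G_\nu^{i,m}(x)$ contains the factor $B_{k-1}^{0,0}=\frac12(\beta_{k-1}+1)(\beta_k-1)$, which cancels $\delta_k-1=\beta_k-1$. \qed

\end{document}
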